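\documentclass[12pt,leqno]{amsart}
\usepackage{amssymb,amsmath}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{pf}{\proof[\proofname]}{\endproof}
\newcommand{\ov}{\overline}
\newcommand{\m}{^{\times}}
\newcommand{\bs}{\backslash}
\newcommand{\Cl}{\operatorname{Cl}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\Nm}{\operatorname{Nm}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\PGL}{\operatorname{PGL}}
\newcommand{\val}{\operatorname{val}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cQ}{{\mathcal Q}}
\newcommand{\bbB}{{\mathbb B}}
\newcommand{\bbC}{{\mathbb C}}
\newcommand{\bbQ}{{\mathbb Q}}
\newcommand{\bbR}{{\mathbb R}}
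\newcommand{\bbZ}{{\mathbb Z}}
\newcommand{\fa}{{\mathfrak a}}
\newcommand{\ff}{{\mathfrak f}}
\newcommand{\fm}{{\mathfrak m}}
\newcommand{\fp}{{\mathfrak p}}
\newcommand{\fD}{{\mathfrak D}}

\begin{document}
\title{Even and Odd Jacobians of Shimura Curves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Shimura curves, local points, $p$-adic uniformization, odd jacobians}

\begin{abstract}
We determine the deficient places of the Shimura curve of any Eichler order over any totally real field. We deduce that its jacobian is even in the sense of Poonen and Stoll whenever two odd primes divide the discriminant of the order. This is sharp: there are infinitely many maximal orders whose curves have odd jacobians, and we find all of them over real quadratic fields.
\end{abstract}
\maketitle

\section{Introduction and notation}

Poonen and Stoll \cite{PS} divided the jacobians over a number field into even and odd ones. The Shafarevich--Tate group, if finite, has square order in the first case and order twice a square in the second. A place is {\em deficient} for a curve of genus $g$ if the curve has no divisor of degree $g-1$ rational over the completion. The jacobian is odd exactly when the number of deficient places is odd \cite[Corollary 12]{PS}.

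From the local results of \cite{JL1,JL2} they deduced that the Shimura curves of maximal orders over $\bbQ$ have even jacobians. Jordan, Livn\'e and Varshavsky \cite{JLV} proved the same over real quadratic fields of odd narrow class number, leaving out $\bbQ(\sqrt2\,)$ and the prime discriminants above $2$. Odd jacobians were found among Atkin--Lehner quotients in \cite{JL3} (see \cite{Pap} for function fields). To our knowledge none was known for the curve of a maximal or Eichler order itself.

Here we treat all Eichler orders over all totally real fields, with no assumption on class numbers. We determine the deficient places (Theorem~\ref{def}), and we prove that the jacobian is even as soon as two primes not above $2$ divide the reduced discriminant (Theorem~\ref{two}). For maximal orders we obtain further restrictions (Theorem~\ref{max}).

Evenness nevertheless fails in general. Over $\bbQ(\sqrt7\,)$, every maximal order whose discriminant is a prime of norm $\equiv5\pmod 8$ gives an odd jacobian. Theorem~\ref{quad} lists all the odd cases for maximal orders over all real quadratic fields. In degree three evenness fails even when the narrow class number is one (Theorem~\ref{cubic}). For each of these curves $\Pic^{g-1}$ is a nonzero element of the Shafarevich--Tate group, and the Cassels--Tate pairing is not alternating; this needs no finiteness assumption \cite[Sections 4--6]{PS}.

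The reason for the quadratic examples is that the places of the field of definition above a single prime need not behave alike. They correspond to spinor genera of definite quaternion orders, and the dihedral groups which produce local points may occur in some of these only. This is an instance of the selectivity studied in \cite{CF} and, for definite algebras, in \cite{AC,XY}. We use the $p$-adic criterion of \cite{JLV}, and also their idea of controlling the parity of the genus by Atkin--Lehner involutions. Other results on local points over totally real fields are in \cite{Che}.

Throughout, $F$ is a totally real field of degree $n$, with ring of integers $R$ and class number $h$. Its narrow class group is $C$, of order $h^+$, and $H$ is its narrow Hilbert class field. We put $\ov C=C/C^2$. The class of an ideal $\fa$ in $C$ is $[\fa]$. For a real place $\tau$, we let $[\tau]$ be the class of a principal ideal with a generator negative at $\tau$ only. A prime of $F$ is {\em dyadic} if it divides $2$, and {\em odd} otherwise. We write $B(a,b)$ for the quaternion algebra and $(a,b)$ for the Hilbert symbol. Reduced norms and norms to $F$ are denoted by $\Nm$. A CM field always means a CM quadratic extension $K$ of $F$. If $K\not\subset H$, the norm $\Cl(K)\to C$ is onto, and we write $h^*(K)=h(K)/h^+$ for the order of its kernel. Congruences between rational numbers are taken in $\bbZ_2$.

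\section{Uniformizations of Shimura curves}\label{unif}

Fix coprime ideals $D$ and $N$ of $R$, with $D$ squarefree. Let $\Sigma$ consist of the real places and the primes dividing $D$, and assume that $|\Sigma|$ is odd. We exclude the case $F=\bbQ$, $D=1$, where a rational cusp makes the jacobian even. For $v\in\Sigma$ let $B_v$ be the quaternion algebra over $F$ ramified exactly at $\Sigma\smallsetminus\{v\}$.

Identify the finite adelizations of the $B_\tau$, for real $\tau$, with a single algebra $\bbB$. For $\cP|D$ identify that of $B_\cP$ with $\bbB$ away from $\cP$. Let $\widehat\cM\subset\bbB$ be an Eichler order of level $N$, and put $U=\widehat\cM\m$. For $b\in\bbB\m$ let $\nu(b)\in C$ be the class of $\Nm b$, and set
\[
\cM(v,b)=\{x\in B_v\mid x\in b_\cQ\widehat\cM_\cQ b_\cQ^{-1}\text{ for all primes }\cQ\neq v\}.
\]
This is an $R$-order for real $v$, and an $R[1/\cP]$-order for $v=\cP$. By strong approximation its conjugacy class depends only on the image of $\nu(b)$ in $\ov C$.

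The Shimura curve of level $U$ is a connected smooth projective curve $X$ over $F$. For every real place $\tau$,
\[
(X\otimes_{F,\tau}\bbC)(\bbC)=B_\tau\m\bs(\bbC\smallsetminus\bbR)\times\bbB\m/U
\]
(see \cite[Section 3.1]{YZZ}), and complex conjugation acts by $[z,b]\mapsto[\ov z,b]$ \cite{Shi,MS}. The field of constants of $X$ is $H$. We regard $X$ as a geometrically connected curve over $H$, and denote its genus by $g$ and its jacobian by $J$.

For $v\in\Sigma$, the places $w$ of $H$ above $v$ are the connected components of $X\otimes_FF_v$. The uniformization at $v$ indexes them by the classes $\nu(b)\in C/\langle[v]\rangle$. For real $v$ we use the display above, with $z$ in the upper half plane.

For $v=\cP$ we use the uniformization of \v Cerednik, Drinfeld and Varshavsky \cite{Var}, in the form of \cite[Theorems 2.1 and 3.1]{JLV}. The group
\[
\Gamma=\cM(\cP,b)\m/R[1/\cP]\m
\]
is discrete and cocompact in $\PGL_2(F_\cP)$. Let $k$ and $k_+$ be the orders of $\cP$ in $\Cl(F)$ and in $C$, so that $k_+=k$ or $2k$. Let $\Gamma'\subset\Gamma$ be defined by $2k|\val_\cP\Nm\gamma$. Then $X_{H_w}$ is a twist of the Mumford curve $\Gamma'\bs\Omega$, where $\Omega$ is Drinfeld's upper half plane.

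Call $\gamma\in\Gamma$ {\em reversing} if $\val_\cP\Nm\gamma$ is odd. Such an element exchanges the two types of vertices of the Bruhat--Tits tree. If it has finite order, its only fixed point on the tree is the midpoint of an edge $e_\gamma$. We quote the following

\begin{theorem}[{\cite[Theorem 5.5]{JLV}}]\label{jlv}
Let $L/H_w$ be a finite extension, with ramification index $e$ and residue degree $f$.

a) If $k_+=2k$ or $2|f$, then $X$ has an $L$-point.

b) Otherwise $X$ has an $L$-point precisely when $\Gamma$ has an element of finite order, represented by some $\gamma$ with $\val_\cP\Nm\gamma=k$, subject to one more condition when $ek$ is odd: the stabilizer in $\Gamma$ of the oriented edge $e_\gamma$ has even order.
\end{theorem}

We also recall some facts on CM points. Let $x=[z,b]$, where $z$ is fixed by a nonscalar element of $B_\tau\m$. This element generates a CM field $K$, and we put $\cO_x=K\cap\cM(\tau,b)$. The point $x$ is rational over the ring class field of $\cO_x$, and its order as an elliptic point is $e_x=[\cO_x\m:R\m]$. Suppose that $N=1$, that no prime of $D$ splits in $K$, and that $a$ of them are inert. If $\cO\subset K$ is an $R$-order maximal at $D$, and $K\not\subset H$, then by the theory of optimal embeddings \cite[Chapter 30]{Voi} each geometric component has
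\begin{equation}\label{cm}
2^a|\Pic\cO|/h^+\quad\text{points with }\cO_x\simeq\cO .
\end{equation}
(The components receive equal shares because $\Pic\cO\to C$ is onto.)

Finally, let $\zeta$ generate the roots of unity of $2$-power order in $F(\sqrt{-1}\,)$, and put $\theta=\Nm(1+\zeta)$. This element is totally positive and is a unit at the odd primes. It is not a square, since $\zeta=(1+\zeta)^2/\theta$. If $\sqrt2\notin F$ then $\theta=2$. Let $T$ be the product of the primes at which $\theta$ has odd valuation.

\begin{lemma}\label{tors}
Let $K$ be a CM field. Finite subgroups of $K\m/F\m$ are cyclic, and an element of order $2$ is represented by elements of trace zero. If $\gamma$ has order $2^t\geq4$ modulo $F\m$, then $K=F(\sqrt{-1}\,)$ and $\gamma\in F\m(1+\zeta)^j$ for some $j$.
\end{lemma}
\begin{pf}
The map $\gamma\mapsto\gamma/\ov\gamma$ embeds $K\m/F\m$ into $K\m$, and it sends $1+\zeta$ to $\zeta$.
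\end{pf}

\section{The deficient places}

We first dispose of the places outside $\Sigma$, including those dividing the level.

\begin{proposition}\label{good}
If $w$ lies above a prime $v\nmid D$, then $X$ has an $H_w$-rational divisor of degree one.
\end{proposition}
\begin{pf}
Let $f$ be the order of $[v]$. Choose a prime $\cQ_0\nmid vDN$ which splits completely in $H$. By the unit theorem, $v^{fm}$ has a totally positive generator $\alpha$ whose conjugates all tend to infinity with $m$. For large $m$ we can therefore find $t\in R$, in any prescribed class modulo $vDN\cQ_0$, with $t^2-4\alpha$ totally negative. We prescribe that $t\notin v$, that $t\equiv1+\alpha$ modulo the part of $N$ prime to $v$, and that $x^2-tx+\alpha$ is irreducible modulo each prime dividing $D\cQ_0$.

Let $\beta$ be a root of this polynomial and $K=F(\beta)$. Then $K$ embeds in $B_\tau$, and $K\not\subset H$ because $\cQ_0$ is inert. The polynomial has a root modulo $N$, so $R[\beta]$ embeds locally in $\widehat\cM$. Hence $X$ has a point over the ring class field $L$ of $R[\beta]$.

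The prime $v$ splits in $K$ and is prime to the conductor of $R[\beta]$, and $\beta$ generates $\fp^{fm}$ for one of its factors $\fp$. Thus $\fp$ is unramified in $L$, of residue degree dividing $fm$. As $K$ and $H$ are linearly disjoint, $w$ lies below a prime of $L$ above $\fp$. So $X$ has a point over the unramified extension of $H_w$ of degree $m$. Now take two consecutive values of $m$.
\end{pf}

Call $v\in\Sigma$ {\em active} if $[v]$ has odd order. For active $v$, say that $\cM(v,b)$ is {\em soluble} in the following cases:
\begin{itemize}
\item $v$ is real, and the order has a unit of trace zero whose norm is negative at $v$;
\item $v=\cP$, and $\Gamma$ has a finite subgroup of order divisible by $4$ containing a reversing element.
\end{itemize}
Let $Y_v\subset\ov C$ be the set of the classes $\nu(b)$ for which $\cM(v,b)$ is soluble.

\begin{theorem}\label{def}
If $g$ is odd, no place is deficient. If $g$ is even, the deficient places are exactly the places above an active $v\in\Sigma$ whose class in $\ov C$ lies outside $Y_v$. Consequently $J$ is odd if and only if the integer
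\[
(g-1)\,|C^2|\sum_{v\ \mathrm{active}}\bigl(|\ov C|-|Y_v|\bigr)
\]
is odd.
\end{theorem}
\begin{pf}
By Proposition~\ref{good} we need only consider $w$ above $v\in\Sigma$. There is an $H_w$-rational divisor of degree $2$, by Theorem~\ref{jlv} a) when $v$ is finite. This settles the case of odd $g$. For even $g$ it shows that $w$ is deficient exactly when $X_{H_w}$ has no point of odd degree.

Let $v$ be real. If it is not active, then $w$ is complex. If it is active, a real point is the same as a point $z$ with $\gamma z=\ov z$ for some $\gamma\in\cM(v,b)\m$. Such a $\gamma$ has negative determinant, and hence distinct real eigenvalues. Since $\gamma^2$ fixes $z$ it is scalar, so $\gamma$ has trace zero. Conversely, a real matrix of trace zero and negative determinant sends some $z$ to $\ov z$.

Let $v=\cP$. If $k_+=2k$, there is an $H_w$-point. Suppose that $k_+=k$ is even. As $g$ is even, the involution of $\Gamma'\bs\Omega$ given by $\Gamma/\Gamma'$ has a fixed point. So $\Gamma\smallsetminus\Gamma'$ has an element of finite order. It has a representative with $\val_\cP\Nm\gamma=k$, and Theorem~\ref{jlv} b) gives an $H_w$-point. If $k_+$ is odd, the condition of Theorem~\ref{jlv} b) for odd $ef$ is solubility, because a finite subgroup containing a reversing element $\gamma$ must stabilize the unoriented edge $e_\gamma$.

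Finally, for active $v$ each class in $\ov C$ accounts for $|C^2|/|\langle[v]\rangle|$ places, and this number has the parity of $|C^2|$.
\end{pf}

We next make the sets $Y_v$ explicit. The first lemma is essentially \cite[Proposition 5.10]{JLV}.

\begin{lemma}\label{types}
Let $\cP|D$ be active. Then $\cM(\cP,b)$ is soluble if and only if it contains either
\begin{enumerate}
\item[(a)] a reversing unit $\gamma$ of order $2^t\geq4$ modulo the center; or
\item[(b)] elements $i,j$ with $i^2=-u$, $j^2=-\pi$ and $ij=-ji$, where $u$ is a totally positive unit of $R$ and $\pi$ is a totally positive generator of $\cP^k$.
\end{enumerate}
In case {\rm (a)} we have $T=\cP$, and $F(\gamma)=F(\sqrt{-1}\,)$ is ramified at $\cP$.
\end{lemma}
\begin{pf}
Both conditions are clearly sufficient. Conversely, we may assume that the finite subgroup is a $2$-group. If (a) fails, it contains a reversing involution. Its non-reversing elements form a nontrivial normal subgroup, which therefore contains a central involution. Lifts of these two involutions commute up to sign, and they anticommute by Lemma~\ref{tors}. Their norms are totally positive generators of powers of $\cP^k$. As $k$ is odd, scaling gives (b).

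In case (a), Lemma~\ref{tors} shows that the $\cP$-unit $\Nm\gamma$ lies in $\theta F^{\times2}$, so $T=\cP$. The ideal $(\gamma)$ equals its conjugate and its norm has odd valuation at $\cP$, so $\cP$ ramifies.
\end{pf}

For a subring $\Lambda\subset B_v$, let $Y(\Lambda)\subset\ov C$ be the set of the classes $\nu(b)$ with $\Lambda\subset\cM(v,b)$. Then $Y_v$ is the union of the $Y(\Lambda)$, where $\Lambda=R[\gamma]$ for real $v$, and $\Lambda=R[1/\cP][\gamma]$ or $R[1/\cP][i,j]$ for $v=\cP$, with generators as above. Only finitely many conjugacy classes of $\Lambda$ occur.

\begin{lemma}\label{sel}
Let $v$ be active, and let $\Lambda$ be one of these rings.
\begin{enumerate}
\item[(i)] If $\cQ\neq v$ and $\cQ^a\|DN$, then $Y(\Lambda)$ is stable under multiplication by $[\cQ^a]$.
\item[(ii)] If $\Lambda$ is commutative and $D\neq1$, then $Y(\Lambda)$ is empty or equal to $\ov C$.
\item[(iii)] Let $\Lambda$ be of type {\rm (b)}. If an odd prime other than $v$ divides $DN$, then $Y(\Lambda)$ is empty. If $N=1$, then $Y(\Lambda)$ is a coset of the subgroup generated by the dyadic primes.
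\end{enumerate}
\end{lemma}
\begin{pf}
(i) Multiply $b$ on the right by the Atkin--Lehner element at $\cQ$, which normalizes $\widehat\cM$.

(ii) Let $K$ be the field of fractions of $\Lambda$. We may multiply $b$ on the left by any finite id\`ele of $K$. This proves the assertion unless $K\subset H$. In that case $v$ is real, and the norms from $K$ form a subgroup of index $2$ in $C$. A prime dividing $D$ is inert in $K$, so its class lies outside this subgroup, and we conclude by (i).

(iii) At an odd prime $\cQ\neq v$ the ring $\Lambda_\cQ$ is a matrix ring over $R_\cQ$. So if $\Lambda\subset\cM(v,b)$, then $\cQ\nmid DN$ and $b_\cQ$ is determined up to $F_\cQ\m U_\cQ$. Now let $N=1$. Then $\Lambda$ lies in a maximal order, so $Y(\Lambda)$ is a nonempty subset of a single coset. By (i) it remains to prove stability under a dyadic $\cQ\nmid D$. The group of order $4$ generated by $i$ and $j$ fixes the vertex $\cM(v,b)_\cQ$ of the tree at $\cQ$. This vertex has an odd number of neighbours, so one of them is fixed as well. The corresponding order contains $i$ and $j$, as their norms are units. Passing to it multiplies $\nu(b)$ by $[\cQ]$ in $\ov C$.
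\end{pf}

\begin{corollary}\label{nec}
Suppose that $J$ is odd. Then $g$ is even, $|C^2|$ is odd, and $[\cQ^a]\in C^2$ whenever $\cQ^a\|DN$.

Suppose moreover that $h^+$ is even and $D\neq1$. Then $|Y_\cP|$ is odd for some active $\cP|D$, and no odd prime other than $\cP$ divides $DN$. If also $N=1$, the classes of all the dyadic primes lie in $C^2$.
\end{corollary}
\begin{pf}
If $[\cQ^a]\notin C^2$, then $\cQ$ is not an active place, and by (i) every term of the sum in Theorem~\ref{def} is even. If $h^+$ is even and $D\neq1$, then by (ii) an odd term must come from a prime $\cP$ for which $Y_\cP$ is a nonempty union of sets of type (b). Now apply (iii).
\end{pf}

\section{The parity of the genus}

In this section we assume that $o=|C^2|$ is odd, and we work on one component of the complex curve. Let $\fa$ be a divisor of $DN$ prime to $DN/\fa$, with $[\fa]\in C^2$. Let $w_\fa\in\bbB\m$ be the $o$-th power of the product of the Atkin--Lehner elements at the primes dividing $\fa$. Then $\nu(w_\fa)=1$ and $w_\fa^2\in F\m U$, so $w_\fa$ gives an involution of the component. For pairwise coprime ideals $\fa\neq1$ these involutions commute and are independent, since an element fixing a point without CM lies in $F\m U$.

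We use two consequences of the Riemann--Hurwitz formula. If an involution has $m$ fixed points, then $g-1\equiv m/2\pmod2$. If $(\bbZ/2\bbZ)^3$ acts faithfully, then $g$ is odd, because the stabilizers are cyclic.

\begin{proposition}\label{genus1}
Suppose that $[\cQ^a]\in C^2$ for all $\cQ^a\|DN$, and that $[\fm]\in C^2$ for some product $\fm\neq1$ of distinct dyadic primes. If two distinct odd primes divide $DN$, then $g$ is odd.
\end{proposition}
\begin{pf}
If $DN$ has three prime factors, then $(\bbZ/2\bbZ)^3$ acts faithfully. So assume that $DN=\cP^a\cQ^b$ with $\cP,\cQ$ odd, and let $W=\langle w_{\cP^a},w_{\cQ^b}\rangle$. Consider the covering by the curve of level $N\fm$. It is $W$-equivariant and has odd degree $d$. The genus $g'$ of this curve is odd, since it also carries $w_\fm$. We have
\[
2g'-2=d(2g-2)+\sum_xr(x),\qquad r(x)=\sum_{y\mapsto x}\bigl(e(y/x)-1\bigr),
\]
so it suffices to show that $4$ divides $\sum r(x)$. The function $r$ is constant on the $W$-orbits, which have size $2$ or $4$, and each $e(y/x)$ divides $e_x$. It is thus enough to prove that $e_x$ is odd when $x=[z,b]$ is fixed by some $w\neq1$ in $W$.

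For such a point there is $\gamma\in bwUb^{-1}$ fixing $z$. Together with $\cO_x\m$ it generates a cyclic group of order $2e_x$ modulo $F\m$. Suppose that $e_x$ is even. By Lemma~\ref{tors}, an odd power of $\gamma$ lies in $F\m(1+\zeta)^j$, and $\sqrt{-1}\in\cO_x$. Then $\cO_x$ is maximal at the odd primes, and $1+\zeta$ is a unit of it there. So at both $\cP$ and $\cQ$ the element $w$ is a scalar times a unit, which is a contradiction.
\end{pf}

For the rest of the section let $N=1$ and $D\neq1$. Let $S$ be the set of primes dividing $2D$, and assume that their classes lie in $C^2$. Call a CM field $K$ {\em admissible} if every prime of $D$ ramifies in it and $\fD^o$ is principal, where $\fD^2=D\cO_K$. If $\chi$ is the character of $K/F$, put
\[
\varphi(\ff)=|R/\ff|\prod_{\cQ|\ff}\bigl(1-\chi(\cQ)|R/\cQ|^{-1}\bigr).
\]

\begin{proposition}\label{genus2}
a) The fixed points of $w_D$ have CM by admissible fields. An admissible $K$ is unramified outside $S$, and $\fD^o$ has a generator $\gamma_0$ of $2$-power order modulo $F\m$. There is an ideal $\ff_K$, divisible only by dyadic primes not dividing $D$, such that a point $x$ with CM by $K$ is fixed exactly when the conductor of $\cO_x$ divides $\ff_K$.

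b) Suppose that $g$ is even and $\val_2h+|S|\geq3$. Then $D$ is an odd prime, and $h^*(K)$ is odd for some admissible $K$.
\end{proposition}
\begin{pf}
a) A point $x$ is fixed exactly when it is a CM point and $\cO_x$ has an element $\gamma$ whose norm generates $D^o$. The primes of $D$ do not split in $K$, so they then ramify, and $\gamma$ generates $\fD^o$. Note that $\cO_x$ is always maximal at $D$.

Let $K$ be admissible. The generators of $\fD^o$ generate a finite cyclic group $G\subset K\m/F\m$, in which $\cO_K\m/R\m$ has index $2$. An order maximal at $D$ which contains a generator $\gamma$ also contains the unit $\gamma/\ov\gamma$. Hence it contains the generators $\gamma(\gamma/\ov\gamma)^j$, which represent all the odd powers of $\gamma$ in $G$. Fix a generator $\gamma_0$ of $\fD^o$ whose class generates the Sylow $2$-subgroup of $G$. It follows that $x$ is fixed if and only if $\gamma_0\in\cO_x$.

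So we let $\ff_K$ be the part prime to $D$ of the conductor of $R[\gamma_0]$. The discriminant of this ring is $\ov\gamma_0^{\,2}(\xi-1)^2$, where $\xi=\gamma_0/\ov\gamma_0\neq1$ is a root of unity of $2$-power order. Its prime factors outside $D$ are exactly the dyadic ones. This proves a), and also shows that every prime of $S$ unramified in $K$ divides $\ff_K$.

b) By \eqref{cm} and the class number formula for orders, the number of fixed points with CM by $K$ is
\[
m(K)=h^*(K)\sum_{\ff|\ff_K}\varphi(\ff)/e(\ff),
\]
where $e(\ff)$ is the index in $\cO_K\m$ of the units of the order of conductor $\ff$. This index is odd, since $\xi$ generates the Sylow $2$-subgroup of $\cO_K\m/R\m$.

Let $t$ be the number of primes ramified in $K$. The sum $\sum\varphi(\ff)$ is a product of local factors, and the factor at each unramified prime of $S$ is even. So $2^{|S|-t}$ divides this sum.

The Galois invariant ideals of $K$, modulo the principal ideals of $F$, form a group of order $2^th$. The kernel of its map to $\Cl(K)$ is $H^1(\Gal(K/F),\cO_K\m)$. This has order at most $2$, because the units of norm one are roots of unity. The norms of invariant ideals have classes in $C^2$, which has odd order. Therefore $\val_2h^*(K)\geq\val_2h+t-1$, and $4$ divides $h^*(K)\sum\varphi(\ff)$.

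If $h^*(K)$ is even, the odd denominators $e(\ff)$ do not matter modulo $4$, so $4|m(K)$. If $h^*(K)$ is odd, then $t=1$ and $D$ is prime. If this prime is dyadic, then $K$ has no root of unity of odd order $>1$, since it ramifies above $2$. So $G$ is a $2$-group, all the $e(\ff)$ equal $1$, and again $4|m(K)$. But as $g$ is even, some $m(K)$ is not divisible by $4$.
\end{pf}

The exceptional fields in b) produce local points.

\begin{lemma}\label{klein}
If $D=\cP$ is prime and $h^*(K)$ is odd for some admissible $K$, then $Y_\cP=\ov C$.
\end{lemma}
\begin{pf}
The algebra $B_\cP$ splits at all the finite places. Embed $K$ in it, and choose $j\in B_\cP\m$ inducing the conjugation of $K$. Let $\widehat\cM'$ be a maximal order of its finite adelization, equal to $\widehat\cM$ away from $\cP$. The set
\[
K\m\bs\{b\mid \cO_K\subset b\widehat\cM'b^{-1}\}/\widehat\cM'^{\times}
\]
is a torsor under $\Cl(K)$, and $\nu$ maps it onto $C$ with fibers of size $h^*(K)$. The involution $b\mapsto jb$ preserves each fiber, since $\Nm j$ is totally positive. So it has a fixed point $b$ in each fiber. For such a $b$, some element of $K\m j$ is a unit of $\cM(\cP,b)$. Together with the reversing element $\gamma_0$ it generates a dihedral subgroup of $\Gamma$ of order divisible by $4$.
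\end{pf}

\section{Evenness over totally real fields}

\begin{theorem}\label{two}
Let $F$ be any totally real field. If two distinct odd primes divide $DN$, then $J$ is even.
\end{theorem}
\begin{pf}
Suppose that $J$ is odd. By Corollary~\ref{nec}, either $h^+$ is odd or $D=1$. In the first case let $\fm$ be any dyadic prime. In the second case let $\fm$ be the product of the dyadic primes of odd absolute ramification index. Then $\fm\neq1$ because $n$ is odd, and $[\fm]\in C^2$ because $2R$ is $\fm$ times a square. In both cases Corollary~\ref{nec} supplies the other hypotheses of Proposition~\ref{genus1}. So $g$ is odd, a contradiction.
\end{pf}

We turn to maximal orders. When $h^+$ is odd, $\ov C$ is trivial and every $v\in\Sigma$ is active, so we may speak of soluble places $v$. Totally positive units are then squares. For each real $\tau$ there is a unit $\epsilon_\tau$, unique up to squares, which is positive at $\tau$ only.

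\begin{lemma}\label{hodd}
Suppose that $h^+$ is odd and $N=1$. A real place $\tau$ is soluble if and only if $\epsilon_\tau$ is a nonsquare in $F_\cP$ for all $\cP|D$. A prime $\cP|D$ is soluble if and only if either
\begin{enumerate}
\item[(a)] $T=\cP$ and $F(\sqrt{-1}\,)$ splits $B_\cP$; or
\item[(b)] $B_\cP\simeq B(-1,-\pi)$, with $\pi$ as in Lemma~\ref{types}.
\end{enumerate}
\end{lemma}
\begin{pf}
Every order lies in a maximal one, so we need only decide whether the required integral elements exist in $B_v$. For $\tau$ we need an element of trace zero and square $\epsilon_\tau$. For $\cP$ we apply Lemma~\ref{types}. To see that (a) suffices, write $\theta R=\cP\fa^2$ and $\fa^h=aR$, and take $\gamma=(1+\zeta)^h/a$.
\end{pf}

\begin{remark}{\rm
Condition (a) of \cite[Proposition 6.3]{JLV} asks only that $\cP|T$. Equality is needed, since otherwise no multiple of $1+\zeta$ by an element of $F\m$ is a unit away from $\cP$. The evenness theorem of that paper uses the proposition only for odd $\cP$, and is not affected.}
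\end{remark}

\begin{theorem}\label{max}
Let $F$ be any totally real field and let $N=1$. Suppose that $J$ is odd.

a) If $D\neq1$, then the primes in the set $S$ of divisors of $2D$ have odd order in $C$, and $\val_2h+|S|\leq2$.

b) If $h^+$ is odd, then $F$ has exactly two dyadic primes, $D$ divides $2$, and $D\neq1$.

In particular, if $D$ has an odd prime factor, then $F$ has a single dyadic prime, $h$ is odd and $h^+$ is even.
\end{theorem}
\begin{pf}
Suppose first that $h^+$ is even and $D\neq1$. By Corollary~\ref{nec} the classes of the primes in $S$ lie in $C^2$, which has odd order. If the inequality failed, Proposition~\ref{genus2} and Lemma~\ref{klein} would give $D=\cP$ and $Y_\cP=\ov C$. This contradicts Corollary~\ref{nec}.

Now let $h^+$ be odd. It suffices to prove b). The number of insoluble places in $\Sigma$ is odd, so $D\neq1$ by Lemma~\ref{hodd}. If $|S|\geq3$, then by Proposition~\ref{genus2} and Lemma~\ref{klein} the ideal $D$ is an odd prime and is soluble. We must exclude this possibility, as well as fields with a single dyadic prime $\cL$.

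For such a field $T=\cL$, since $T=1$ would make $\theta$ a square. Moreover, if $n>1$ then $\epsilon_\tau$ is a nonsquare at $\cL$, because $F(\sqrt{\epsilon_\tau}\,)$ must ramify at some finite prime. There are three cases to consider, and in each the number of insoluble places turns out to be even.

I) $D=\cP$ is odd, and either $\cP$ is soluble or $F$ has a single dyadic prime. Here $n$ is even, so $\prod\epsilon_\tau$ is $-1$ times a square. The number of insoluble real places is therefore even exactly when $-1$ is a square modulo $\cP$. If $\cP$ is soluble, then $B(-1,-\pi)$ splits at $\cP$, and $-1$ is a square modulo $\cP$. With a single dyadic prime the converse holds too, by the product formula.

II) $D=\cL$. Then $n$ is even and all the places are soluble.

III) $D=\cL\cP$ with $\cP$ odd. Here $n$ is odd and $\prod\epsilon_\tau$ is a square. A real place $\tau$ is soluble exactly when $\epsilon_\tau$ is a nonsquare modulo $\cP$, so an odd number of real places are insoluble. The place $\cL$ is soluble exactly when $-1$ is a nonsquare modulo $\cP$, as only (a) can hold there. The place $\cP$ is soluble exactly when $-1$ is a square modulo $\cP$, by (b) and the product formula. So just one finite place is insoluble.
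\end{pf}

\section{Real quadratic fields}

Write $h(-d)$ for the class number of the imaginary quadratic field of discriminant $-d$. The letters $p,p'$ denote distinct rational primes.

\begin{theorem}\label{quad}
Let $F$ be a real quadratic field and let $N=1$. Then $J$ is odd if and only if $D$ is a prime, of absolute norm $q$, and one of the following holds:
\begin{enumerate}
\item $F=\bbQ(\sqrt p\,)$ with $p\equiv7\pmod{16}$, and $q\equiv5\pmod8$;
\item $F=\bbQ(\sqrt{2p}\,)$ with $p\equiv7\pmod{16}$, and $q\equiv3\pmod8$;
\item $F=\bbQ(\sqrt{pp'}\,)$ with $p\equiv7$, $p'\equiv3\pmod8$ and $\bigl(\frac{p'}p\bigr)=-1$, and $q\equiv3\pmod8$ with $\bigl(\frac qp\bigr)=1$;
\item $F=\bbQ(\sqrt{pp'}\,)$ with $p\equiv p'\equiv7\pmod8$, $q=2$, $16|h(-4pp')$, and
\[\zeta_F(-1)/4-h(-4pp')/16\equiv1\pmod2.\]
\end{enumerate}
\end{theorem}

We shall need some congruences for zeta values.

\begin{lemma}\label{zeta}
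Let $p\equiv7$ and $p'\equiv3\pmod8$. The numbers
\[
\tfrac12\zeta_{\bbQ(\sqrt p)}(-1),\qquad\zeta_{\bbQ(\sqrt{2p})}(-1),\qquad\zeta_{\bbQ(\sqrt{pp'})}(-1)
\]
lie in $\bbZ_2$. The first two are units exactly when $p\equiv7\pmod{16}$. The third is a unit exactly when $\bigl(\frac{p'}p\bigr)=-1$.
\end{lemma}
\begin{pf}
Let $\chi$ be the character of $\bbQ(\sqrt p\,)$ or of $\bbQ(\sqrt{pp'}\,)$. There is a series $G\in\bbZ_2[[x]]$ with $L_2(s,\chi\psi)=2G(\psi(5)5^s-1)$, both for $\psi=1$ and for $\psi$ the character of $\bbQ(\sqrt2\,)$ \cite[Section 7.2]{Was}. We evaluate at $s=0$ and $s=-1$.

In the first case $G(0)=0$, because $2$ splits in $\bbQ(\sqrt{-p}\,)$. The values of $G(x)/x$ at $-2$, $-4/5$ and $-6/5$ are
\[
-\tfrac14h(-8p),\qquad\tfrac{15}2\zeta_{\bbQ(\sqrt p)}(-1),\qquad5\zeta_{\bbQ(\sqrt{2p})}(-1).
\]
They are integral and congruent modulo $2$. By \cite{Has}, $h(-8p)/4$ is odd exactly when $p\equiv7\pmod{16}$.

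In the second case $G(0)=h(-4pp')/2$ and $G(-4/5)=-18\zeta_{\bbQ(\sqrt{pp'})}(-1)$ are congruent modulo $4$. By genus theory and the criterion of R\'edei and Reichardt \cite{RR}, $h(-4pp')/4$ is an integer which is odd exactly when $\bigl(\frac{p'}p\bigr)=-1$.
\end{pf}

\begin{proof}[Proof of Theorem~\ref{quad}]
The number of prime factors of $D$ is odd. By Corollary~\ref{nec} and Theorem~\ref{max}, $J$ can be odd only if $D=\cP$ is prime, $|C^2|$ is odd, the classes of the primes in $S$ lie in $C^2$, and $\val_2h+|S|\leq2$. We assume these conditions. It will be clear from III) below that they hold in cases (1)--(4).

\smallskip
I) {\em $h^+$ is odd.} We show that $J$ is even. By Theorem~\ref{max} we may assume that $2R=\cP\cP'$ with $\cP\neq\cP'$. Then $T\neq\cP$, and both completions are $\bbQ_2$. Let $\epsilon$ be a unit of norm $-1$, and let $e$ be its image at $\cP$. Let $t$ be the image of $\pi$ at $\cP'$. Up to squares, $\epsilon$ is $-e$ at $\cP'$ and $\pi$ is $2t$ at $\cP$. The product formula for $(\epsilon,\pi)$ gives
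\[
1=(e,2t)(-e,t)=(e,2)(-1,t).
\]
The units $\epsilon_\tau$ are $\pm\epsilon$. So one real place is insoluble if $(e,2)=1$, and none otherwise. The prime $\cP$ is insoluble exactly when $(-1,-t)=-1$, that is, when $(-1,t)=1$. The number of insoluble places is thus $0$ or $2$.

\smallskip
From now on $h^+$ is even, so $\sqrt2,\sqrt5\notin F$. By Theorem~\ref{def} and Lemma~\ref{sel} (ii), $J$ is odd if and only if $g$ is even and $|Y_\cP|$ is odd.

\smallskip
II) {\em $S=\{\cP\}$.} Again $J$ is even. If $2$ is inert, the element $1+\sqrt{-1}$ of $B_\cP$ is of type (a), so $Y_\cP=\ov C$. If $2$ ramifies, then $[\cP]^2=1$, so $\cP$ has a totally positive generator $\pi$. Its conjugate is $\pi'=2/\pi$, and $\pi'/\pi$ represents the only nontrivial square class of totally positive units. As $T=1$, the element $\gamma_0$ of an admissible field has trace zero. So the admissible fields are $K=F(\sqrt{-\pi}\,)$ and its conjugate $F(\sqrt{-\pi'}\,)$, and $\ff_K=1$. Thus $w_\cP$ has $2h^*(K)$ fixed points. If $g$ is even, then $h^*(K)$ is odd, and $Y_\cP=\ov C$ by Lemma~\ref{klein}.

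\smallskip
III) {\em $|S|=2$.} Then $h$ is odd and $h^+=2h$. By genus theory this means that the discriminant of $F$ is a product $d_1d_2$ of two negative prime discriminants. The quadratic subextension of $H$ is the CM field $L=\bbQ(\sqrt{d_1},\sqrt{d_2}\,)$, and $\ov C=\Gal(L/F)$. Our condition on $S$ says that its primes split in $L$.

Let $u$ be a totally positive unit which is not a square. As $h$ is odd, $L=F(\sqrt\eta\,)$ with $\eta\in\{-1,-u\}$. Let $\eta'$ be the other element of this set.

All the orders $\cM(\cP,b)$ containing a square root of $\eta$ have the same class $c_0\in\ov C$. Indeed, all the square roots are conjugate, so fix one. At a prime $\cQ\notin S$ the ring $R_\cQ[\sqrt\eta\,]$ is maximal, so the maximal orders containing it form one orbit under $L_\cQ\m$. Both the norms from $L$ and the primes of $S$ are trivial in $\ov C$, which proves the claim.

Since $\eta$ is a square at the primes of $S$, we have $B_\cP\simeq B(\eta,-\pi)$. Hence $c_0\in Y_\cP$. If $c_1$ is the other class, we conclude that
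\begin{equation}\label{crit}
J\text{ is odd}\iff g\text{ is even and }c_1\notin Y_\cP .
\end{equation}
Let $\Gamma$ belong to the class $c_1$. Every involution in $\Gamma'$ then has a lift with square $\eta'$.

We have two formulas for the genus. Put $M=\zeta_F(-1)/4$. Shimizu's volume formula \cite[Chapter 39]{Voi}, in which we pass from the units of norm one to the group of units of totally positive norm, reads
\begin{equation}\label{vol}
g-1=(q-1)M-\tfrac12\sum_x(1-1/e_x).
\end{equation}
If $c_1\notin Y_\cP$, the elliptic points of odd order contribute $0$ modulo $2$. To see this, note that they have order $3$ and are permuted by $w_\cP$. A fixed one has CM by $K=F(\sqrt{-3}\,)$, with a conductor dividing both $3$ and $\ff_K$. So there are $0$ or $h^*(K)$ fixed ones, and this number is even by Lemma~\ref{klein}.

Next, $g$ is the first Betti number of the quotient of the tree by $\Gamma'$ (see \cite{Kur}). Let $\ell(e)$ be the order of the stabilizer in $\Gamma'$ of an edge above the edge $e$ of this graph. The group $\Gamma/\Gamma'$ exchanges the two types of vertices, so the number of vertices is even. As $k$ is odd, the vertices of one type correspond to the ideal classes of a maximal $R$-order of $B_\cP$ with a given norm in $C$. By Eichler's formula \cite[Chapter 26]{Voi} the total mass of all the classes is $h\zeta_F(-1)/2$. The $h^+$ fibers of the norm have equal mass, since they are adelic translates of each other. Each therefore has mass $M$, and we get
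\begin{equation}\label{graph}
g-1\equiv\#\{\text{edges}\}\pmod2,\qquad\sum_e1/\ell(e)=(q+1)M.
\end{equation}
We now distinguish three cases.

\smallskip
Case i) {\em $\cP$ is odd and $u$ is a nonsquare modulo $\cP$.} Then $\eta'$ is a nonsquare modulo $\cP$, so an element with square $\eta'$ fixes no edge of the tree. All the $\ell(e)$ are therefore odd. It follows that $c_1\notin Y_\cP$ and that $g-1\equiv(q+1)M\pmod2$. By \eqref{crit},
\[
J\text{ is odd}\iff\val_2\bigl((q+1)\zeta_F(-1)\bigr)=2 .
\]
Here $F$ has a single dyadic prime $\cL$, and it splits in $L$. This means that we can take $d_1=-p$ with $p\equiv7\pmod8$, and $d_2=-4$, $-8$ or $-p'$ with $p'\equiv3\pmod8$.

For $d_2=-4$ or $-8$, the prime $\cL$ has a totally positive generator, as in II), so $u\in2F^{\times2}$. The conditions that $\cP$ splits in $L$ and that $u$ is a nonsquare become $q\equiv5\pmod8$ for $d_2=-4$, and $q\equiv3\pmod8$ for $d_2=-8$. For $d_2=-p'$ we have $\eta=-u$, and the conditions say that $\cP$ splits in $F(\sqrt{-p}\,)$ and $q\equiv3\pmod4$. Lemma~\ref{zeta} now gives exactly cases (1), (2) and (3).

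\smallskip
Case ii) {\em $\cP$ is odd and $u$ is a square modulo $\cP$.} We assume that $c_1\notin Y_\cP$ and show that $g$ is odd, so that $J$ is always even. Both $-1$ and $-u$ are squares at $\cP$. So $q\equiv1\pmod4$, and there are no elliptic points of even order. By \eqref{vol}, $g-1\equiv(q-1)M\pmod2$.

Since $c_1\notin Y_\cP$, the group $\Gamma/\Gamma'$ fixes no edge with even $\ell(e)$, so these edges come in pairs. As $\cP$ is odd, the edge stabilizers in $\Gamma'$ have cyclic Sylow $2$-subgroups. By Lemma~\ref{tors} these have order at most $4$, and at most $2$ unless $u\in2F^{\times2}$. If $u\notin2F^{\times2}$, then \eqref{graph} gives $\val_2M\geq-1$. If $u\in2F^{\times2}$, it gives $\val_2M\geq-2$, and in this case $q\equiv1\pmod8$. Either way $(q-1)M$ is even.

\smallskip
Case iii) {\em $\cP$ is dyadic.} Then $2$ splits completely in $L$, so $F=\bbQ(\sqrt{pp'}\,)$ with $p\equiv p'\equiv7\pmod8$. We have $q=2$, $\eta'=-1$ and $T\neq\cP$. Let $K=F(i)$ with $i^2=-1$. It is ramified at both dyadic primes, $\cO_K=R[i]$, and $[\cO_K\m:R\m]=2$. Dirichlet's class number formula gives $h(K)=h\cdot h(-4pp')/2$.

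The elliptic points of even order have CM by $\cO_K$, because $\cP$ splits in $L$. So they have order $2$, and their number is $h^*(K)=h(-4pp')/4$. If $c_1\notin Y_\cP$, then \eqref{vol} gives
\[
g-1\equiv\zeta_F(-1)/4-h(-4pp')/16\pmod2 .
\]
It remains to show that $c_1\notin Y_\cP$ exactly when $16|h(-4pp')$.

Let $A$ be the Sylow $2$-subgroup of $\Cl(K)$. Conjugation acts on it by inversion, as $h$ is odd. The unit $u$ is not a norm from $K$, since it is $-1$ times a square in $F_\cP=\bbQ_2$. So Chevalley's formula gives $2h$ invariant classes, and $A$ is cyclic. The norm maps it onto $\ov C$.

Let $\fp$ be the prime of $K$ above $\cP$, and let $\lambda$ be the component of its class in $A$. By Lemma~\ref{tors} the field $K$ is not admissible, so $\lambda$ has order $2$. Its norm is trivial in $\ov C$, and hence $|A|\geq4$.

We have $B_\cP\simeq B(-1,\eta)$. Choose standard generators $i,j_0$ and an order $\cM(\cP,b_0)$ containing them; its class is $c_0$. The maximal orders containing $i$ are the $\cM(\cP,xb_0)$, where $x$ is a finite id\`ele of $K$. The elements anticommuting with $i$ are the $yj_0$ with $y\in K$. Such an element is a unit of $\cM(\cP,xb_0)$ exactly when $y\ov x/x$ is a unit away from $\fp$, and it is reversing exactly when $\val_\fp y$ is odd.

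By Lemma~\ref{types}, then, $c_1\in Y_\cP$ if and only if $K$ has an ideal $\fa$ such that $[\Nm\fa]\notin C^2$ and $\fa/\ov\fa$ is equivalent to an odd power of $\fp$. This says that $\lambda$ is the square of a generator of $A$, or that $|A|=4$. Thus $c_1\notin Y_\cP$ exactly when $8$ divides $|A|$, that is, when $16|h(-4pp')$. This gives case (4).
\end{proof}

\begin{corollary}
There are infinitely many real quadratic fields $F$ such that, for a set of primes $\cP$ of $F$ of positive density, the Shimura curve of a maximal order of discriminant $\cP$ has an odd jacobian. For $F=\bbQ(\sqrt7\,)$ the density is $1/4$.
\end{corollary}
\begin{pf}
Apply the theorems of Dirichlet and Chebotarev to case (1).
\end{pf}

\section{A cubic example}

By Theorem~\ref{quad}, the possibility left open in Theorem~\ref{max} b) does not occur for quadratic fields. It does occur in the next degree.

\begin{theorem}\label{cubic}
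Let $F=\bbQ(\alpha)$ with $\alpha^3-\alpha^2-5\alpha+4=0$. Then $h^+=1$, and the Shimura curve over $F$ of a maximal order of discriminant $2R$ has exactly one deficient place. In particular its jacobian is odd.
\end{theorem}
\begin{pf}
The polynomial has discriminant $469=7\cdot67$, so $R=\bbZ[\alpha]$. We have $2R=\cL\cL'$ with $\cL$ of norm $2$ and $\cL'$ of norm $4$. Both $\alpha+2$ and $\alpha-2$ generate $\cL$, and $3$ is inert. Minkowski's bound is less than $5$, so $h=1$.

The three real roots lie in $(-3,-2)$, $(0,1)$ and $(2,3)$. Number the real places accordingly, and put
\[
\epsilon_3=\alpha-1,\qquad\epsilon_2=(2+\alpha)/(2-\alpha),\qquad\epsilon_1=\epsilon_2\epsilon_3 .
\]
Then $\epsilon_j$ is a unit positive at the $j$-th place only, and hence $h^+=1$. The elements $\pi=-\epsilon_1(\alpha+2)$ and $\pi'=2/\pi$ are totally positive generators of $\cL$ and $\cL'$. In $F_\cL=\bbQ_2$ we have $\alpha\equiv4\pmod{32}$, and therefore
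\[
\epsilon_1\equiv7,\quad\epsilon_2\equiv5,\quad\epsilon_3\equiv3,\quad\pi/2\equiv\pi'\equiv3\pmod8 .
\]

Each $\epsilon_j$ is a nonsquare at $\cL$. Its norm to $\bbQ$ is $1$, so its norm from $F_{\cL'}$ to $\bbQ_2$ is a nonsquare, and it is a nonsquare at $\cL'$ too. By Lemma~\ref{hodd} the real places are soluble.

Both $B(-1,-\pi)$ and $B(-1,-\pi')$ split at $\cL$, since $(-1,-6)=(-1,-3)=1$ over $\bbQ_2$. So both are ramified exactly at $\cL'$ and the real places, and are isomorphic to $B_\cL$. As $T=\cL\cL'$, Lemma~\ref{hodd} shows that $\cL$ is soluble and $\cL'$ is not.

It remains to prove that $g$ is even. The argument of Proposition~\ref{genus2} a) applies to $w_{\cL'}$. Since $T\neq\cL'$, it shows that the fixed points are the $x$ with $\sqrt{-\pi'}\in\cO_x$. Such an order is maximal at the odd primes and at $D$, so it is the maximal order of $K=F(\sqrt{-\pi'}\,)$. As $-\pi'\equiv5\pmod8$ in $F_\cL$, the prime $\cL$ is inert in $K$, and $\cL'$ is the only ramified prime. By Chevalley's formula $h(K)$ is odd. By \eqref{cm} there are $2h(K)\equiv2\pmod4$ fixed points, so $g$ is even. Hence $\cL'$ is the only deficient place.
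\end{pf}

\end{document}
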